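\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\co}{\mathcal O}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\pq}{\mathbb{C}\mathrm{P}^1_q}
\newcommand{\SU}{\mathrm{SU}_q(2)}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tp}{\mathsf T}
\DeclareMathOperator{\Dom}{Dom}

\title[Measurable complex structures on the quantum projective line]{Holomorphic sections for measurable complex structures on the quantum projective line}
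\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khalkhali, Landi and van Suijlekom showed that the holomorphic sections of the covariant line bundles on the quantum projective line form the quantum plane. We prove this with $\db$ replaced by $\db-\mu$, for any measurable Beltrami differential $\mu$ of norm less than one, and more generally by any connected elliptic derivation of degree one. The reason is a measurable Riemann mapping theorem: every such operator is conjugate to a radial rescaling of $\db$, and to a constant multiple of $\db$ if it lifts boundedly to the Hopf bundle. For each of these complex structures we also classify all holomorphic structures on the line bundles and compute their cohomology.
\end{abstract}

\maketitle

\section{Introduction}

On the Riemann sphere, the number of holomorphic sections of a line bundle depends only on its degree. It does not depend on the $\db$-connection, since any two are gauge equivalent. Nor does it depend on the complex structure, even a bounded measurable one, by the measurable Riemann mapping theorem \cite{AB}. For the quantum projective line $\pq$, Khalkhali, Landi and van Suijlekom \cite[Theorems 4.4 and 4.5]{KLvS} proved that
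\begin{equation}\label{klvs}
\dim H^0(\cl_{-m})=\max(0,m+1),\qquad \bigoplus\nolimits_m H^0(\cl_{-m})\simeq \IC\langle x,y\rangle/(xy-qyx).
\end{equation}
This concerns one complex structure and one connection on each line bundle, the $\SU$-covariant ones, and the proof is representation theoretic. They left open whether the connection is unique up to gauge, and they proposed the problem of finding a $q$-analogue of the measurable Riemann mapping theorem.

The covariant theory has since been extended to quantum projective spaces \cite{KM}, Grassmannians \cite{CMO} and irreducible flag manifolds \cite{CDO,Ta}. Less is known without covariance. Graveman, La Rue, MacArthur, Pesin and Wei \cite{G} disproved uniqueness by constructing infinitely many gauge classes, with $\dim H^0$ unbounded. Biswas, Guin and Kumar \cite{BGK} recast gauge equivalence as a fixed point problem. Aschieri, Khalkhali and Landi \cite{AKL} proved that bundles filtered by the covariant line bundles split. In all these results the operator $\db$ on the base is the covariant one.

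Here we let both the complex structure and the connection vary. In place of $\db$ we take any elliptic derivation from the coordinate algebra into the bounded measurable $(0,1)$-forms. It has an integer degree, and we call it connected if its holomorphic functions are constant. The Beltrami operators $\db-\mu$ with $\|\mu\|<1$ are connected of degree one. Note that $\mu$ has the same order as $\db$. We prove the following.
\begin{itemize}
\item Both statements in \eqref{klvs} hold, for bounded sections, for every connected structure of degree one (Theorem~\ref{thm:ring}). Each such structure is conjugate to a radial rescaling of $\db$ by a bounded automorphism of $C(\pq)$ (Theorem~\ref{thm:unif}).
\item For structures that lift to the Hopf bundle with bounded coefficients, no assumption on the degree is needed. The ring of sections is the quantum plane if and only if the structure is connected, and if and only if it is conjugate to a constant multiple of $\db$ or $\partial$ (Theorem~\ref{thm:hopf}).
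\item For every connected structure of degree one, the gauge classes of holomorphic structures on $\cl_{-m}$ correspond bijectively to similarity classes of square complex matrices (Theorem~\ref{thm:lines}). For a matrix of size $d\ge0$,
\[
\dim H^0=\max(d,m+1),\qquad \dim H^1=\max(0,d-m-1).
\]
For $\db$ itself every class has a polynomial representative, and the covariant connection is the case $d=0$.
\end{itemize}

In \S\ref{se:meas} we show that every derivation with bounded coefficients is the commutator with an infinite matrix, and we define ellipticity. In \S\ref{se:rad} we treat weighted shifts and their bounded perturbations. The main analytic step is in \S\ref{se:unif}, where the matrix of an elliptic derivation is modelled on a space of entire functions. The results on sections are derived in \S\ref{se:sec}, which ends with examples showing that the hypotheses are needed.

\section{Measurable complex structures}\label{se:meas}

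Throughout, $0<q<1$. We write $C$ and $\epsilon$ for positive constants, and $\asymp$ for two-sided bounds up to such constants.

\subsection{The line bundles as spaces of operators}
We use the conventions of \cite{KLvS}. The $*$-algebra $\A(\SU)=\bigoplus_n\cl_n$ has generators $a,c\in\cl_{-1}$, with $c$ normal and
\[
ac=qca,\qquad ac^*=qc^*a,\qquad a^*a+c^*c=aa^*+q^2cc^*=1 .
\]
Iterating the last two relations gives finitely many $\psi_i\in\cl_n$ with $\sum\psi_i^*\psi_i=1$. The algebra $\A=\A(\pq)=\cl_0$ is generated by $B_0=cc^*$, $B_-=ac^*$ and $B_+=B_-^*$.

Let $H=\ell^2(\mathbb N)$, with basis $e_0,e_1,\dots$ and shift $Se_k=e_{k+1}$. Let $\B$ and $\K$ be the bounded and the compact operators on $H$. The representation
\[
ae_k=\sqrt{1-q^{2k}}\,e_{k-1},\qquad ce_k=c^*e_k=q^ke_k
\]
identifies $C(\pq)$ with $\IC+\K$ \cite{Po}. It is therefore isometric on each module $\Gamma(\cl_n)$ of continuous sections, and we identify each of these with its image.

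Put $S_n=S^n$ and $S_{-n}=S^{*n}$ for $n\geq0$. An element of $\cl_n$ is a multiple of $S_n$ plus a term $cb=b'c$, where $b,b'$ are bounded band matrices. The space $\cl_n\cap\K$ is a non-zero $\A$-bimodule, hence dense in $\K$. Thus $\Gamma(\cl_n)=\IC S_n+\K$. The Haar state on $\A$ is $h(f)=(1-q^2)\operatorname{Tr}(c^2f)$, which is faithful and normal on $\B$. So the bounded measurable sections of $\cl_n$, that is its weak closure, form a copy of $\B$. This applies in particular to $\Omega^{(0,1)}=\omega_-\cl_{-2}$.

On $\phi\in\cl_n$, the two halves of the covariant connection of \cite[\S3.5]{KLvS} become
\begin{equation}\label{std}
\nabla^{\db}\phi=\omega_-(W_0\phi-q^{-n}\phi W_0),\qquad
\nabla^{\partial}\phi=q^{-2}\omega_+(W_0^*\phi-q^{-n}\phi W_0^*),
\end{equation}
where $W_0=(q^{-1}-q)^{-1}c^{-1}a$. Indeed, the coefficients of $\omega_\mp$ on both sides obey the rule
\begin{equation}\label{leib}
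X(\phi\psi)=X(\phi)\psi+q^{-n}\phi X(\psi),\qquad \phi\in\cl_n,
\end{equation}
and send $a,c,a^*,c^*$ to $0,0,qc,-a$ and to $-c^*,q^{-1}a^*,0,0$ respectively. Commutator formulas of this kind are known; see for instance \cite{KK}. From now on we drop the symbols $\omega_\pm$.

\subsection{Derivations with bounded coefficients}
An infinite matrix $W=(W_{jk})_{j,k\geq0}$ has \emph{order one} if $cW$ and $Wc$ are bounded. The next lemma may be compared with the description of circle-covariant derivations of the quantum disc in \cite{KMR}.

\begin{lma}\label{lem:der}
The derivations $\delta:\A\to\B$ are exactly the maps $[W,\cdot\,]$ with $W$ of order one. The matrix $W$, which we call a \emph{potential} of $\delta$, is unique up to adding a scalar.
\end{lma}

\begin{proof}
Matrices of order one have bounded commutators with $\A$. A matrix commuting with $B_0$ is diagonal, and it is scalar if it also commutes with $B_-$.

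Let $\delta$ be given. After subtracting the commutator with an off-diagonal matrix, we may assume that $y=\delta(B_0)$ is diagonal. Put $u=\delta(B_-)$. The relation $B_-B_0=q^2B_0B_-$ gives
\[
(q^{2k}-q^{2j+2})u_{jk}=(q^2y_{jj}-y_{kk})(B_-)_{jk}.
\]
So $u_{jk}=0$ unless $k=j+1$, and $y_{j+1,j+1}=q^2y_{jj}$. Applying $\delta$ to $B_+B_-=B_0-B_0^2$ and taking the $(0,0)$ entry gives $y_{00}=0$. Hence $y=0$. Subtracting the commutator with a diagonal matrix makes $u=0$. Then $\delta(B_+)B_-=0$, so $\delta(B_+)=0$. Thus the original derivation is $[W,\cdot\,]$ for some matrix $W$.

Boundedness of $[W,B_-]$ gives $W_{kk}=O(q^{-k})$. Boundedness of $[W,c^2]$ then shows that the $j$-th row and column of $W$ have norm $O(q^{-2j})$, so $c^3W$ and $Wc^3$ are bounded. Since $B_--S^*c$ is $c^3$ times a bounded band matrix, the matrices
\[
u'=[W,S^*c]=qWcS^*-S^*cW,\qquad v'=[W,cS]=WcS-qScW
\]
are bounded. Hence so is $qS^*v'-S^*u'S^2=S^{*2}(cW)S^2-q^2cW$. The first two rows and columns of $cW$ are square summable, so $b=cW-q^2S^2(cW)S^{*2}$ is bounded too. Entry by entry, $cW=\sum_{k\ge0}q^{2k}S^{2k}bS^{*2k}$. Therefore $cW$ is bounded, and so is $qWc=u'S+S^*(cW)S$.
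\end{proof}

To multiply sections one needs connections on all the $\cl_n$ that are compatible with the product. A \emph{lift} of $\delta$ to the Hopf bundle is a family of linear maps $X$, from the $\cl_n$ to infinite matrices, which extends $\delta$ and satisfies \eqref{leib}. The lift is \emph{bounded} if its values lie in $\B$.

\begin{lma}\label{lem:lift}
The lifts of $\delta$ are the maps $X\phi=W\phi-q^{-n}\phi W$, $\phi\in\cl_n$, where $W$ runs through the potentials of $\delta$.
\end{lma}

\begin{proof}
These maps are lifts. The difference $X'$ of two lifts is $\A$-linear on both sides. By left linearity, on $\cl_{-1}$ it is right multiplication by $\sum\psi_i^*X'\psi_i$. By right linearity this matrix commutes with $\A$, so it is a scalar. We remove it by changing the potential. Then $0=X'(c\psi)=qcX'\psi$ for $\psi\in\cl_1$, so $X'=0$.
\end{proof}

Matrices $W,T$ of order one have square summable rows and columns, so $W\phi-\phi T$ is a well defined matrix for every $\phi\in\B$. This is the weak derivative by which we extend $\delta$, its lifts, and later its connections. An unbounded matrix is given norm $\infty$.

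\begin{rema}
For \eqref{std}, this extension agrees with the derivative computed in the Peter--Weyl basis in \cite{KLvS}. For $\psi\in\cl_{n-2}$, the sum $(1-q^2)\sum_k(c^2\psi^*\nabla^{\db}\phi)_{kk}$ is a normal functional of $\phi\in\B$. So is the distributional pairing of $\psi$ with the derivative of $\phi$. The two agree on $\cl_n$, hence on $\B$. Finally, these sums determine each diagonal of the matrix $\nabla^{\db}\phi$, since $\psi$ can be any monomial times any polynomial in $B_0$.
\end{rema}

\subsection{Ellipticity and Beltrami differentials}
Classically, ellipticity is an estimate tested on wave packets. We let the elements of rank one play their role.

\begin{defn}\label{def:ell}
A \emph{measurable complex structure} on $\pq$ is a derivation $\delta:\A\to\B$ which is \emph{elliptic}, meaning that
\[
\|\db f\|\le C\,(\|\delta f\|+\|f\|)\qquad\text{for all $f\in C(\pq)$ of rank one.}
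\]
It is \emph{connected} if $\co(\delta):=\{f\in C(\pq):\delta f=0\}$ equals $\IC$.
\end{defn}

Let $\D=cH$, with norm $\|x\|_1=\|c^{-1}x\|$. The inclusion $\D\to H$ is compact. A matrix $W$ of order one and its conjugate transpose $W^\dagger$ are bounded maps $\D\to H$. The Hilbert space adjoint of either is the other matrix on its maximal domain in $H$. We call $W$ \emph{regular} if both maximal domains equal $\D$. Then $W$ is closed and $W^*=W^\dagger$. For regular $W,T$ and $\phi,y\in\B$, the matrix equation $W\phi-\phi T=y$ means that $\phi\D\subset\D$ and that the equation holds on $\D$.

We write $W\sim T$ if $W=gTg^{-1}$ for an invertible $g\in\B$ with $g\D=\D$. Two structures are \emph{conjugate} if they have potentials that are similar in this sense. The bounded automorphism $f\mapsto gfg^{-1}$ of $C(\pq)$ then carries one to the other.

\begin{lma}\label{lem:reg}
\begin{enumerate}
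\item A matrix $W$ of order one is regular if and only if the maps $W,W^\dagger:\D\to H$ are Fredholm with opposite indices.
\item Let $W,T$ be regular with the same index. If $g\in\B$ is invertible and $Wg-gT$ is bounded, then $g\D=\D$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) If $W$ is regular, the graph norms of $W$ and $W^*$ are equivalent to $\|\cdot\|_1$. By compactness both operators have closed range and finite dimensional kernel, which gives the claim. Conversely, if both maps are Fredholm, they are closed operators. The adjoint of each extends the other and has the same index. A proper extension would have larger index.

(2) We have $g\D\subset\D$, and $Wg:\D\to H$ is a compact perturbation of $gT$. So $g$ is Fredholm of index zero on $\D$. It is injective, hence onto.
\end{proof}

For unit vectors $\xi,\eta\in H$ and any $z\in\IC$ we have
$\delta(\xi\eta^*)=((W-z)\xi)\eta^*-\xi((W^\dagger-\bar z)\eta)^*$. This matrix is bounded exactly when $W\xi,W^\dagger\eta\in H$. Choosing $z$ with $(W-z)\xi\perp\xi$ shows that
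\begin{equation}\label{rankone}
\|\delta(\xi\eta^*)\|\asymp\inf\nolimits_z\big(\|(W-z)\xi\|+\|(W^\dagger-\bar z)\eta\|\big).
\end{equation}
For regular $W$, consider the estimate
\begin{equation}\label{E}
\|x\|_1+|z|\,\|x\|\le C\big(\|(W^*-z)x\|+\|x\|\big),\qquad x\in\D,\ z\in\IC .
\end{equation}
It suffices to check it without the term $|z|\|x\|$, which is at most $\|(W^*-z)x\|+C\|x\|_1$. The estimate is stable under similarity and under bounded perturbations. It holds whenever
\begin{equation}\label{jac}
\|W^*x\|^2-\|Wx\|^2\ge\epsilon\|x\|_1^2-C\|x\|^2,
\end{equation}
because the left side does not change when a scalar is added to $W$.

Since $\|\xi\|_1\le C(\|(W-z)\xi\|+|z|+1)$, the estimates \eqref{rankone} and \eqref{E} together give
\begin{equation}\label{size}
\|\delta(\xi\eta^*)\|\asymp\|\xi\|_1+\|\eta\|_1 .
\end{equation}
This applies to $\db$, because for $c^{-1}a$ the left side of \eqref{jac} is $(1-q^2)\|x\|_1^2$.

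\begin{lma}\label{lem:ell}
The potentials of an elliptic derivation are regular and have non-zero index. A regular matrix of positive index is the potential of an elliptic derivation if and only if it satisfies \eqref{E}.
\end{lma}

\begin{proof}
By \eqref{rankone}, and \eqref{size} for $\db$, ellipticity says that
\begin{equation}\label{two}
\|\xi\|_1+\|\eta\|_1\le C\big(\|(W-z)\xi\|+\|(W^\dagger-\bar z)\eta\|+1\big)
\end{equation}
for all $z$ and all unit vectors $\xi,\eta\in H$. Taking $z=0$ and fixing one of the vectors to be $e_0$ gives regularity. If the index is positive, we can take $\xi\in\ker(W-z)$, which gives \eqref{E}. The converse follows from \eqref{size}.

Suppose the index is zero. The right side of \eqref{two} dominates $|z|$. So for large $|z|$ one of $W-z$ and $(W-z)^*$ is bounded below by $\epsilon|z|$. Then $(W-z)^{-1}$ exists, is compact, and has norm $O(1/|z|)$. For $x\in\D$ it follows that $-z(W-z)^{-1}x\to x$ as $z\to\infty$. Hence the compact operator $-\frac1{2\pi i}\oint(W-z)^{-1}\dd z$, taken over a large circle, is the identity. This is impossible.
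\end{proof}

The index of $W$ is called the \emph{degree} of $\delta$. Thus $\db$ has degree $1$ and $\partial$ has degree $-1$.

\begin{defn}
A \emph{Beltrami differential} is a derivation $\mu:\A\to\B$, with the norm
\[
\|\mu\|=\sup\{\|\mu f\|/\|\db f\| : f=\xi\eta^*,\ \xi,\eta\in\D\setminus\{0\}\}.
\]
\end{defn}

This is finite by \eqref{rankone} and \eqref{size}. The classical model is $\mu=\nu\partial$ with $\nu\in L^\infty$, for which the corresponding ratio on wave packets measures $|\nu|$.

\begin{prop}\label{prop:belt}
If $\|\mu\|<1$, then $\db-\mu$ is elliptic of degree one, and the adjoints of its potentials have no eigenvectors.
\end{prop}

\begin{proof}
Let $V$ be a potential of $\mu$, and put $W_t=W_0-tV$ for $0\le t\le1$. For $f=\xi\eta^*$ with $\xi,\eta\in\D$ we have
\[
\|[W_t,f]\|\ge(1-\|\mu\|)\|\db f\|.
\]
So \eqref{two} holds for $W_t$ and vectors in $\D$. Hence $W_t,W_t^\dagger:\D\to H$ are semi-Fredholm, and by continuity their indices are $1$ and $-1$. By Lemma~\ref{lem:reg}, $W_1$ is regular. The right side of \eqref{two} is then infinite unless $\xi,\eta\in\D$, so $\db-\mu$ is elliptic. If $W_1^*\eta=\bar z\eta$ with $\eta\neq0$, choose $0\ne\xi\in\ker(W_1-z)$. Then $[W_1,\xi\eta^*]=0$, contradicting the displayed inequality.
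\end{proof}

\section{Radial complex structures}\label{se:rad}

\subsection{The $\db$-equation}
A \emph{weight} is a non-decreasing sequence $w=(w_k)_{k\in\IZ}$ with $w_k\asymp q^{-k}$. Put
\[
Z_we_0=0,\qquad Z_we_{k+1}=w_ke_k ,
\]
and let $Z_w(m)$ be the operator with weight $k\mapsto w_{k-m}$. These operators are regular of index one, and their adjoints have no eigenvectors. The operator $W_0$ is one of them. In general $Z_w=\rho(B_0)W_0$ for a function $\rho\asymp1$, so we call $[Z_w,\cdot\,]$ a \emph{radial} structure. The following similarity criterion is classical for bounded shifts \cite{Sh}.

\begin{lma}\label{lem:shift}
We have $Z_w\sim Z_{w'}$ if and only if $\prod_{0\le i<k}w_i/w_i'\asymp1$. Every radial structure is elliptic.
\end{lma}

\begin{proof}
The equation $Z_wg=gZ_{w'}$ reads $w_ig_{i+1,j+1}=w'_jg_{ij}$, with $g_{i,-1}=0$. So $g$ is triangular and $g_{kk}=g_{00}\prod_{i<k}w_i'/w_i$. If $g$ is a similarity, its inverse is triangular too, whence $|g_{kk}|\asymp1$. For the converse, take $g$ diagonal.

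Now replace the sequence $q^kw_k$ by its geometric means over $L$ consecutive indices. By the criterion, this gives a similar operator $Z_{w'}$. For large $L$ we have $w'_{k+1}\ge q^{-1/2}w'_k$, and then \eqref{jac} holds.
\end{proof}

\begin{lma}\label{lem:dol}
The map $\phi\mapsto Z_w\phi-\phi Z_w(m)$, from its maximal domain in $\B$ to $\B$, has kernel of dimension $\max(0,m+1)$ and cokernel of dimension $\max(0,-m-1)$. For $m=0$ it has a right inverse $G$ which is a compact operator from $\B$ to $\K$. In particular, if $f$ and $[Z_w,f]$ are bounded, then $f\in\IC+\K$.
\end{lma}

\begin{proof}
The equation $Z_w\phi-\phi Z_w(m)=y$ is the recursion
\[
w_i\phi_{i+1,j+1}-w_{j-m}\phi_{ij}=y_{i,j+1}\qquad(i\ge0,\ j\ge-1)
\]
along each diagonal $j-i=p$. For $p<0$ it carries the boundary condition $\phi_{-1-p,-1}=0$, and for $p\ge0$ there is no condition. The non-zero solutions of the homogeneous recursion have size $\asymp q^{(m-p)i}$, with constants depending on $p$. So the kernel has one basis element for each $p$ with $0\le p\le m$.

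If $p<m$, we solve forwards from the initial value $0$. Since $w_{j-m}\le w_{i-1}$, induction gives $w_{i-1}|\phi_{ij}|\le i\|y\|$. If $p\ge m$, then $w_i\le w_{j-m}$, and we solve backwards from infinity:
\[
\phi_{ij}=-\sum_{l\ge0}\frac{y_{i+l,j+l+1}}{w_{j+l-m}}\prod_{0\le s<l}\frac{w_{i+s}}{w_{j+s-m}},\qquad |\phi_{ij}|\le Cq^j\|y\| .
\]
In both cases $|\phi_{ij}|\le C(1+N)q^N\|y\|$ with $N=\max(i,j)$. This bound is square summable, so $y\mapsto\phi$ is a compact operator into $\K$. It solves the equation when $m\geq0$.

When $m<0$, the boundary conditions for $m\le p<0$ remain. For $p=m$ we meet the condition by adding a constant along that diagonal. For $m<p<0$ the displayed solution is the only bounded one, so the boundary condition is a non-zero linear condition on one diagonal of $y$. This gives $-m-1$ independent conditions.

For the last claim, $f-G[Z_w,f]$ lies in the kernel, which is $\IC$.
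\end{proof}

\subsection{Bounded perturbations}

\begin{lma}\label{lem:dense}
Let $\mathcal P\subset\K$ be a dense linear subspace and let $\theta\in\B$. Then $Z_w+\theta$ is similar, by an element of $1+\K$, to $Z_w+p$ for some $p\in\mathcal P$.
\end{lma}

\begin{proof}
All the conjugating operators below preserve $\D$, by Lemma~\ref{lem:reg}. Choose a finitely supported matrix $f$ such that $g=1+G\theta+f$ is invertible. Then
\[
g(Z_w+\theta)g^{-1}-Z_w=\big((g-1)\theta-[Z_w,f]\big)g^{-1}
\]
is compact. So we may assume $\theta\in\K$. For small $y\in\K$ put $g_y=1+Gy$ and
\[
\Psi(y)=g_y(Z_w+\theta)g_y^{-1}-Z_w=(g_y\theta-y)g_y^{-1}\in\K .
\]
The derivative $\Psi'(0)y=-y+[Gy,\theta]$ is Fredholm on $\K$. Hence its range has a finite dimensional complement $\mathcal P_0\subset\mathcal P$. The map $(y,v)\mapsto\Psi(y)+v$ on $\K\times\mathcal P_0$ is a submersion at the origin. Its image is a neighbourhood of $\theta$, so it contains some $p\in\mathcal P$. Then $\Psi(y)=p-v\in\mathcal P$.
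\end{proof}

For a $d\times d$ matrix $A$, direct sums $A\oplus T$ refer to the decomposition $H=\IC^d\oplus S^dH\simeq\IC^d\oplus H$.

\begin{prop}\label{prop:pert}
For every $\theta\in\B$ there are $d\ge0$ and a $d\times d$ matrix $A$ such that $Z_w+\theta$ is similar to $A\oplus Z_w(-d)$ by an element of $1+\K$. The similarity class of $Z_w+\theta$ determines $d$ and the similarity class of $A$, and every $A$ occurs.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dense} we may assume that $\theta$ is supported in the first $N$ rows and columns. Then $M=(Z_w+\theta)^*$ makes the space $V$ of finitely supported vectors a $\IC[z]$-module. In it, $e_N$ generates a free submodule of codimension $N$. By the structure theorem for finitely generated modules, $V=V_0\oplus\IC[z]u$, where $V_0$ is torsion, of dimension $d$ say. Write $e_N=v_0+P(z)u$ with $v_0\in V_0$. Counting codimensions gives $\deg P=N-d$.

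Let $A^*$ be a matrix of $M|_{V_0}$, and put $M'=(A\oplus Z_w(-d))^*$. There is a linear bijection $g:V\to V$ with $gM=M'g$, $gV_0=\IC^d$ and $gu\in\IC e_d$. We scale it so that $ge_N=e_N+\sum_{i<N}\gamma_ie_i$. Then
\[
ge_{N+k}=e_{N+k}+\sum_{i<N}\gamma_i\,\frac{M'^ke_i}{w_N\cdots w_{N+k-1}} .
\]
For $d\le i<N$ the fraction has norm at most $w_{N-1}/w_{N+k-1}=O(q^k)$, and for $i<d$ it decays faster. So $g-1$ is Hilbert--Schmidt. As $g$ has dense range, it is invertible, and $g\D=\D$ by Lemma~\ref{lem:reg}. Taking adjoints gives the similarity.

The matrix $A^*$ represents the adjoint operator on the span of all its generalized eigenvectors, so its class is an invariant. Finally, $A\oplus Z_w(-d)-Z_w$ is bounded for every $A$.
\end{proof}

\section{The measurable Riemann mapping theorem}\label{se:unif}

\subsection{A model on entire functions}
A general elliptic potential is not a bounded perturbation of a weighted shift, so a different argument is needed. We use the eigenvector bundle of Cowen and Douglas \cite{CD}. The idea of relating similarity to a shift with a bounded potential for the curvature appears, for contractions, in work of Kwon and Treil \cite{KT}. Step 1 below is a square function estimate in the style of \cite{Mc}.

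\begin{prop}\label{prop:fock}
Let $M$ be a closed, densely defined operator on a Hilbert space $\mathcal H$, with $\Dom M^*=\Dom M$ and $\dim\ker M^*=1$. Suppose that
\begin{equation}\label{E0}
\|Mx\|+(1+|z|)\|x\|\le C\|(M-z)x\|,\qquad x\in\Dom M,\ z\in\IC .
\end{equation}
Then $M$ is similar, domains included, to a forward shift with positive non-decreasing weights.
\end{prop}

\begin{proof}
Write $t=1+|z|$, $\dd\nu=t^{-2}\dd^2z$ and $D=|M|$. By constancy of the index, the range of $M-z$ has codimension one for all $z$. Let $P_z$ be the projection onto its orthogonal complement. Let $L_z$ be the left inverse of $M-z$ with $(M-z)L_z=1-P_z$. By \eqref{E0},
\[
\|L_z\|\le C/t,\qquad\|DL_z\|\le C .
\]
If a functional $\ell$ annihilates the range of $M-z_0$, then $\ell\circ(1-(z-z_0)L_{z_0})^{-1}$ annihilates that of $M-z$. So these annihilators form a holomorphic line bundle over $\IC$. It is trivial, and we fix a nowhere vanishing holomorphic section $\ell_z$. Then $\|P_zx\|=|\ell_z(x)|/\|\ell_z\|$. The maps $P_z$ and $L_z=(1-(z-z_0)L_{z_0})^{-1}L_{z_0}(1-P_z)$ are smooth in $z$.

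Differentiating $P_z(M-z)=0$ gives $(\partial_zP_z)(1-P_z)=P_zL_z$ and $(\partial_{\bar z}P_z)(1-P_z)=0$. We take the adjoint of the first identity and use $P_z(\partial_{\bar z}P_z)P_z=0$. Then we differentiate $(M-z)L_z=1-P_z$. The result is
\begin{equation}\label{dP}
\partial_{\bar z}P_z=L_z^*P_z,\qquad \partial_{\bar z}L_z=-L_zL_z^*P_z .
\end{equation}

\smallskip\noindent\emph{Step 1: upper bounds.} Let $K_z$ be either $P_z$ or $Q_z:=t^2P_zL_zL_z^*$. We claim that
\begin{equation}\label{loc}
\|K_zx\|\le C\min\big(t^{-1}\|Dx\|,\ t\|D^{-1}x\|\big),\qquad x\in\Dom M.
\end{equation}
The graph norms of $M$ and $M^*$ are equivalent and $M^*P_z=\bar zP_z$, so $\|DP_z\|\le Ct$. Also $\|DQ_z^*\|\le Ct$. This gives the second bound.

The first bound for $P_z$ follows from $zP_zx=P_zMx$. For $Q_z$ we use
\begin{equation}\label{res}
zL_zx=-x+L_zMx,\qquad \bar zL_z^*x=-x+L_z^*M^*x+P_zx .
\end{equation}
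These identities give $\big\||z|^2L_zL_z^*x-x\big\|\le Ct^{-1}\|Dx\|$. Applying $P_z$ proves the first bound for $|z|\ge1$, and for $|z|\le1$ it is clear.

Now write $x=\sum x_k$, where $x_k$ has spectral support in $2^k\le D<2^{k+1}$. By \eqref{loc}, $\|K_zx_k\|\le C\omega_k(t)\|x_k\|$ with $\omega_k(t)=\min(2^k/t,\,t/2^k)$. Both $\sum_k\omega_k(t)$ and $\int\omega_k\,\dd\nu$ are uniformly bounded. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{bessel}
\int\|K_zx\|^2\dd\nu\le C\|x\|^2,\qquad x\in\mathcal H .
\end{equation}

\smallskip\noindent\emph{Step 2: the lower bound.} For $x\in\Dom M$, Stokes' theorem, \eqref{dP} and \eqref{res} give
\[
\frac1\pi\int_{|z|<\varrho}L_zL_z^*P_zx\,\dd^2z=-\frac1{2\pi i}\oint_{|z|=\varrho}L_zx\,\dd z\longrightarrow x\qquad(\varrho\to\infty).
\]
Hence $\pi\|x\|^2=\int\langle P_zx,Q_zx\rangle\dd\nu$. By \eqref{bessel} and density,
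\begin{equation}\label{frame}
\|x\|^2\asymp\int|\ell_z(x)|^2\,\|\ell_z\|^{-2}\,\dd\nu,\qquad x\in\mathcal H .
\end{equation}

\smallskip\noindent\emph{Step 3: the norm can be made radial.} Let $\varphi(z)=\log\|\ell_z\|^2$. From $\ell_z'(M-z)=\ell_z$ we get $\ell'_z(1-P_z)=\ell_zL_z$. Therefore
\[
0\le\Delta\varphi=4\,\|\ell_z'(1-P_z)\|^2/\|\ell_z\|^2\le Ct^{-2}.
\]
Put
\[
u(z)=\frac1{2\pi}\int\log\frac{|z-\zeta|}{\max(|z|,|\zeta|)}\,\Delta\varphi(\zeta)\,\dd^2\zeta .
\]
The substitution $\zeta\mapsto z\zeta$ shows that, uniformly in $z$,
\[
|u(z)|\le C\int\Big|\log\frac{|1-\zeta|}{\max(1,|\zeta|)}\Big|\,\frac{\dd^2\zeta}{|\zeta|^2}<\infty .
\]
Let $\varphi_0$ be the average of $\varphi$ over rotations. The rotation average of $\log|z-\zeta|$ is $\log\max(|z|,|\zeta|)$, so $\Delta u=\Delta\varphi-\Delta\varphi_0$. Thus $\varphi-\varphi_0-u=2\operatorname{Re}F_0$ with $F_0$ entire. Replacing $\ell_z$ by $e^{-F_0(z)}\ell_z$, we may assume $\|\ell_z\|^2\asymp e^{\varphi_0(z)}$.

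By \eqref{frame}, the formula $(Jx)(z)=\ell_z(x)$ now defines an isomorphism of $\mathcal H$ onto a closed subspace of
\[
\mathcal F=\Big\{F\text{ entire}:\int|F|^2e^{-\varphi_0}\dd\nu<\infty\Big\}.
\]

\smallskip\noindent\emph{Step 4: $J$ is onto.} Given $F\in\mathcal F$, let $s(z)\in P_z\mathcal H$ be the vector with $\ell_z(s(z))=F(z)$. Then $\int\|s\|^2\dd\nu<\infty$. By \eqref{bessel} for $Q_z$, the integral $x=\frac1\pi\int L_zL_z^*s(z)\,\dd^2z$ converges weakly. Locally $s(z)=P_zy(z)$ with $y$ holomorphic, so \eqref{dP} gives $\partial_{\bar z}s=L_z^*s=(M-z)L_zL_z^*s$. For fixed $\zeta$ it follows that
\[
\partial_{\bar z}\,\ell_\zeta(s(z))=(\zeta-z)\,\ell_\zeta(L_zL_z^*s(z)).
\]
The Cauchy--Pompeiu formula now reads
\[
F(\zeta)=\frac1{2\pi i}\oint_{|z|=\varrho}\frac{\ell_\zeta(s(z))}{z-\zeta}\,\dd z+\frac1\pi\int_{|z|<\varrho}\ell_\zeta(L_zL_z^*s(z))\,\dd^2z .
\]
The measure $\nu$ has infinite mass, so the circle means of $\|s\|$ tend to zero along some sequence $\varrho\to\infty$. Hence $F(\zeta)=\ell_\zeta(x)$.

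\smallskip
Finally, $JMx=zJx$. Conversely, if $F$ and $zF$ lie in $\mathcal F$, then $\ell_0$ annihilates $J^{-1}(zF)$. This vector is therefore of the form $Mx$, and $Jx=F$. So $JMJ^{-1}$ is multiplication by $z$ on its maximal domain. The space $\mathcal F$ is radial, and it is infinite dimensional because $M$ has no eigenvalue. It thus contains all monomials, and they form an orthogonal basis. In the normalized basis, $z$ is the shift with weights $\|z^{k+1}\|/\|z^k\|$. These are non-decreasing by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Uniformization}

\begin{thm}\label{thm:unif}
Let $\delta$ be a measurable complex structure of degree one, with potential $W$.
\begin{enumerate}
\item There are a weight $w$ and a matrix $A$, of finite size $d\ge0$, such that $W\sim A\oplus Z_w$.
\item The structure is connected if and only if $d=0$, and then it is conjugate to a radial structure. This is the case for $\delta=\db-\mu$ whenever $\|\mu\|<1$.
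\item The radial structures with weights $w$ and $w'$ are conjugate if and only if $\prod_{0\le i<k}w_i/w_i'\asymp1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $M=W^*$, and let $E\subset\D$ be the span of its generalized eigenvectors. By \eqref{E} there is $\varrho$ such that $\|x\|_1\le C\|(M-z)x\|$ for $|z|\ge\varrho$. Each $x\in E$ lies in a finite dimensional invariant subspace, in which $x=-\frac1{2\pi i}\oint_{|z|=\varrho}(M-z)^{-1}x\,\dd z$. So $\|x\|_1\le C\varrho\|x\|$ on $E$. By compactness of $\D\to H$, the space $E$ is finite dimensional.

Let $M'$ be the compression of $M$ to $E^\perp$. Since $E\subset\Dom M=\Dom M^*$, the difference $M-(0\oplus M')$ is bounded. So $M'$ is closed of index $-1$, its adjoint has the same domain $\D\cap E^\perp$, and \eqref{E} holds with $M'$ in place of $W^*$. It has no eigenvectors, because $(M-z)x\in E$ implies $x\in E$. Each $M'-z$ is thus bounded below for the norm $\|\cdot\|_1$, locally uniformly in $z$. Together with \eqref{E} this gives \eqref{E0}.

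By Proposition~\ref{prop:fock}, $M'$ is similar to a forward shift with non-decreasing weights $w'_k$. The similarity identifies the domains, so their inclusions into the Hilbert space have comparable singular values. This says that $1/w'_k\asymp q^k$. Hence $W$ is similar to a bounded perturbation of some $Z_{w''}$, and Proposition~\ref{prop:pert} applies.

(2) If $d>0$, the projection onto the first summand gives a non-constant element of $\co(\delta)$, and $W^*$ has an eigenvector. If $d=0$, then $\co(\delta)=\IC$ by Lemma~\ref{lem:dol}. The last assertion follows from Proposition~\ref{prop:belt}.

(3) For $z\in\IC$ the adjoint of $Z_w+z$ has no eigenvectors, so $Z_w+z\sim Z_w$ by Proposition~\ref{prop:pert}. Now apply Lemma~\ref{lem:shift}.
\end{proof}

\section{Holomorphic sections and the coordinate ring}\label{se:sec}

\subsection{Holomorphic line bundles}
Let $\delta=[W,\cdot\,]$ be a measurable complex structure. A \emph{holomorphic structure} on $\cl_{-m}$ is a linear map $\nabla:\cl_{-m}\to\B$ such that $\nabla(f\phi)=\delta(f)\phi+f\nabla\phi$ for $f\in\A$. With $U=S_{-m}$, these are exactly the maps
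\begin{equation}\label{conn}
\nabla\phi=W\phi-\phi T,\qquad T=U^*WU+\theta,\quad\theta\in\B .
\end{equation}
Indeed, \eqref{conn} is bounded on the terms $cb$, and also on $U$ because $1-UU^*$ is finitely supported. The difference $\Lambda$ of two holomorphic structures is left linear, so it is right multiplication by $\sum\psi_i^*\Lambda(\psi_i)\in\B$. By Lemma~\ref{lem:reg}, $T$ is regular with the same index as $W$.

Put $\Dom\nabla=\{\phi\in\B:\nabla\phi\in\B\}$. Let $H^0(\cl_{-m},\nabla)$ and $H^1(\cl_{-m},\nabla)$ be the kernel and cokernel of $\nabla:\Dom\nabla\to\B$.

The automorphisms of the left module $\Gamma(\cl_{-m})$ are the right multiplications by invertible elements $\gamma\in C(\pq)$. We call $\nabla$ and $\nabla'$ \emph{gauge equivalent} if some such $\gamma$ maps $\Dom\nabla'$ onto $\Dom\nabla$ with $\nabla(\phi\gamma)=\nabla'(\phi)\gamma$. Testing on $\phi=e_0\eta^*$ shows that this amounts to a similarity $T'=\gamma T\gamma^{-1}$. For $\delta=\db$ this is the equivalence studied in \cite{G}.

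\begin{thm}\label{thm:lines}
Let $\delta$ be a connected measurable complex structure of degree one, and let $m\in\IZ$.
\begin{enumerate}
\item The gauge classes of holomorphic structures on $\cl_{-m}$ are in bijection with the similarity classes of complex $d\times d$ matrices, $d=0,1,2,\dots$.
\item If $\nabla$ corresponds to a matrix of size $d$, then $\Dom\nabla\subset\Gamma(\cl_{-m})$ and
\[
\dim H^0(\cl_{-m},\nabla)=\max(d,m+1),\qquad\dim H^1(\cl_{-m},\nabla)=\max(0,d-m-1).
\]
In particular $\dim H^0-\dim H^1=m+1$.
\item If $\delta=\db$, every class contains a connection with polynomial coefficients, and the covariant connection has $d=0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem~\ref{thm:unif}, $W=gZ_wg^{-1}$. The operator $U^*gU$ is Fredholm of index zero, so adding a finitely supported matrix makes it an invertible operator $g_1$. The matrices $1-UU^*$ and $U^*Z_wU-Z_w(m)$ are finitely supported, so $Tg_1-g_1Z_w(m)$ is bounded. By Lemma~\ref{lem:reg}, $T\mapsto g_1^{-1}Tg_1$ maps the operators in \eqref{conn} bijectively onto $Z_w(m)+\B$. By Proposition~\ref{prop:pert}, their similarity classes are represented by
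\[
A\oplus Z_w(m-d),
\]
where $A$ is arbitrary and unique up to similarity.

If $T'=\gamma T\gamma^{-1}$ for two such operators, then $g_1^{-1}\gamma g_1$ has bounded commutator with $Z_w(m)$. So $\gamma\in\IC+\K$ by Lemma~\ref{lem:dol}. Thus every similarity is a gauge equivalence.

(2) Let $\phi\in\Dom\nabla$. Since $TU^*-U^*W$ is bounded, so is $[W,\phi U^*]$. By Lemma~\ref{lem:dol} we get $\phi U^*\in\IC+\K$, and hence $\phi\in\IC U+\K=\Gamma(\cl_{-m})$.

The similarities turn $\nabla$ into the direct sum of two maps. The first is that of Lemma~\ref{lem:dol}, with $m-d$ in place of $m$. The second is $\phi\mapsto Z_w\phi-\phi A$ on operators $\IC^d\to H$. In terms of rows, its equation is $w_i\phi_{i+1}=\phi_iA+y_i$. For any first row $\phi_0$ the solution is bounded, because $w_i\to\infty$, and it is therefore $O(q^i)$. So the second map is onto, with kernel of dimension $d$. Adding the two contributions gives the formulas.

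(3) The covariant connection has $T=q^mW_0$, whose adjoint has no eigenvectors. The polynomial connections are those with $T\in q^mW_0+\cl_{-2}$. Apply Lemma~\ref{lem:dense} with $\mathcal P=\cl_{-2}\cap\K$.
\end{proof}

\subsection{The homogeneous coordinate ring}
Let $X$ be a lift of a measurable complex structure, and let $W$ be the potential given by Lemma~\ref{lem:lift}. The bounded holomorphic sections form a graded ring
\[
R(X)=\bigoplus_{m\in\IZ}H^0(\cl_{-m},X),\qquad H^0(\cl_{-m},X)=\{\phi\in\B:W\phi=q^m\phi W\}.
\]

\begin{thm}\label{thm:ring}
Let $\delta$ be a connected measurable complex structure of degree one, for example $\db-\mu$ with $\|\mu\|<1$. For every lift $X$ of $\delta$,
\[
\dim H^0(\cl_{-m},X)=\max(0,m+1),\qquad R(X)\simeq\IC\langle x,y\rangle/(xy-qyx),
\]
where $x,y$ is a basis of $H^0(\cl_{-1},X)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:unif} we may take $W=Z_w$. The equation is then $w_i\phi_{i+1,j+1}=q^mw_j\phi_{ij}$, with $\phi_{i,-1}=0$. So the diagonals $j-i=p<0$ vanish. The diagonal $p\ge0$ is a multiple of $c^mZ_w^p$, whose entries have size $\asymp q^{(m-p)i}$. Hence the operators $c^mZ_w^p$ with $0\le p\le m$ form a basis of $H^0(\cl_{-m},X)$.

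Put $x=cZ_w$ and $y=c$. From $Z_wc=qcZ_w$ we get $xy=qyx$, and $y^{m-p}x^p$ is a non-zero multiple of $c^mZ_w^p$.
\end{proof}

For $W=W_0$ the generators are multiples of $a$ and $c$. This recovers \eqref{klvs} for polynomial and for continuous sections.

\subsection{Bounded lifts to the Hopf bundle}
Bounded lifts have a symbol, in terms of which ellipticity takes a familiar form. Let $\mathbb A=\{q<|\zeta|<1\}$. For $\tau=\sum_{k\in\IZ}\tau_k\zeta^k$ put $\Tp[\tau]_{ij}=\tau_{j-i}$. Then $\Tp[\zeta]=S^*$ and $c^{-1}\Tp[\tau]c=\Tp[\tau(q\,\cdot)]$. For $r\geq1$ let $Y_r=c^{-1}S^{*r}$. This operator is regular of index $r$ and satisfies \eqref{jac}.

\begin{lma}\label{lem:symb}
The lift with potential $W$ is bounded if and only if $W\in c^{-1}\Tp[\tau]+\B$ for some $\tau\in H^\infty(\mathbb A)$. In this case $\delta$ is elliptic of degree $r>0$ if and only if $\tau$ is bounded away from zero and has winding number $r$. If so, $W$ is similar, by an element of $C^*(S)$, to a bounded perturbation of $\lambda Y_r$ for some $\lambda\ne0$.
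\end{lma}

\begin{proof}
By \eqref{leib}, the lift is bounded exactly when $WS-q^{-1}SW$ and $WS^*-qS^*W$ are bounded. For $W=c^{-1}\Tp[\tau]$ these matrices are supported in one row and one column respectively, so they are bounded.

Conversely, if the lift is bounded, then $b=W-qS^*WS$ is bounded and $cW-S^*(cW)S=cb$. It follows that $S^{*k}(cW)S^k$ converges in norm to a Toeplitz matrix $\Tp[\tau]$, and that
\[
W=c^{-1}\Tp[\tau]+\sum\nolimits_{k\ge0}q^kS^{*k}bS^k .
\]
Up to compact operators, $\Tp[\tau]$ is $cW$ and $\Tp[\tau(q\,\cdot)]$ is $Wc$. Both are bounded, so $\tau\in H^\infty(\mathbb A)$. By Lemma~\ref{lem:reg}, $W$ is regular of index $r$ if and only if both are Fredholm of index $r$.

We use \cite[Theorem 7.36]{Do}. It states that for $\sigma\in H^\infty+C$ on the circle, the matrix $(\sigma_{i-j})$ is Fredholm if and only if the harmonic extension of $\sigma$ is bounded away from zero near the circle. The index is then minus the winding number of this extension on nearby circles. We apply it to $\tau(\zeta)$, which gives the transpose of $\Tp[\tau]$, and to $\tau(q/\zeta)$, which gives $\Tp[\tau(q\,\cdot)]$. For both functions the negative part of the Laurent series is holomorphic across the unit circle, so near that circle the harmonic extension differs from the function by $o(1)$. Thus $W$ is regular of index $r$ if and only if $\tau$ is bounded away from zero, with winding number $r$, near both boundary circles. By the argument principle the same then holds on all of $\mathbb A$. This proves necessity.

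Now suppose $\tau$ has this property, and write $\tau=\lambda\zeta^r\exp\sum_{k\ne0}\gamma_k\zeta^k$. Put
\[
\chi_\pm=\exp\sum_{\pm k>0}\frac{\gamma_k\zeta^k}{1-q^{-k}},\qquad\chi=\chi_+\chi_- .
\]
The function $\chi$ is holomorphic and zero free for $q<|\zeta|<q^{-1}$, and
\[
\chi(\zeta/q)\,\tau(\zeta)=\lambda\zeta^r\chi(\zeta)\qquad\text{on }\mathbb A .
\]
This equation shows that $\chi$ is bounded near $|\zeta|=q$, so its Laurent coefficients satisfy $\chi_{-k}=O(q^k)$. The operator $g=\Tp[\chi]=\Tp[\chi_+]\Tp[\chi_-]$ is invertible in $C^*(S)$.

The $(i,j)$ entry of $gc^{-1}\Tp[\tau]$ is $\sum_{k\ge0}\chi_{k-i}q^{-k}\tau_{j-k}$. By the functional equation, the same sum over all $k\in\IZ$ is the $(i,j)$ entry of $\lambda Y_rg$. The difference is $\sum_{l\ge1}\chi_{-l-i}\,q^l\tau_{j+l}$, whose $i$-th row has norm $O(q^i)$. So $gW-\lambda Y_rg$ is bounded, and Lemma~\ref{lem:reg} gives the similarity. In particular $W$ satisfies \eqref{E}, so $\delta$ is elliptic.
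\end{proof}

\begin{thm}\label{thm:hopf}
Let $X$ be a bounded lift, with potential $W$, of a measurable complex structure $\delta$ of any degree. The following are equivalent:
\begin{enumerate}
\item $\delta$ is connected;
\item the algebra $R(X)$ is isomorphic to the quantum plane $\IC\langle x,y\rangle/(xy-qyx)$;
\item $g^{-1}Wg$ is a non-zero multiple of $W_0$ or of $W_0^*$, for some invertible $g\in C^*(S)$ with $g\D=\D$.
\end{enumerate}
In this case $\phi\mapsto g\phi g^{-1}$ defines a bounded $\mathrm U(1)$-equivariant automorphism of $C(\SU)$, which carries a constant multiple of $\nabla^{\db}$ or $\nabla^\partial$ to $X$. In particular, all holomorphic sections are continuous.
\end{thm}

\begin{proof}
Replacing $W$ by $W^*$ reverses the sign of the degree and replaces the holomorphic sections by their adjoints. It preserves the hypotheses and each of the three conditions. So by Lemma~\ref{lem:ell} we may assume that the degree $r$ is positive. By Lemma~\ref{lem:symb} and a rescaling, we may then take $W=Y_r+\theta$ with $\theta\in\B$.

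The equation $[Y_r,f]=y$ reads
\[
q^{-i}f_{i+r,j+r}-q^{-j}f_{ij}=y_{i,j+r}\qquad(i\ge0,\ j\ge-r),
\]
with $f_{ij}=0$ for $j<0$. We argue as in Lemma~\ref{lem:dol}. For $j<i$ we solve forwards from zero. The inequality $|f_{i+r,j+r}|\le q|f_{ij}|+q^i\|y\|$ gives $|f_{ij}|\le C(1+i)q^{i/r}\|y\|$. For $j\ge i$ we solve backwards, and get $|f_{ij}|\le Cq^j\|y\|$. This defines a compact right inverse $G:\B\to\K$.

Let $N$ be the space of compact solutions of $[Y_r,f]=0$. It has one basis element for each starting point $(i,j)$ with $0\le j<i<r$. A compact operator $f$ is holomorphic for $\delta$ exactly when $f+G[\theta,f]\in N$. The map $f\mapsto f+G[\theta,f]$ is Fredholm of index zero on $\K$. Therefore
\[
1+\tfrac12r(r-1)\le\dim\co(\delta)<\infty .
\]

If (1) holds, then $r=1$. Both $W$ and $c^{-1}a$ are bounded perturbations of the radial operator $Y_1$, and both have $d=0$ in Proposition~\ref{prop:pert}. So they are similar by an element of $1+\K$, which gives (3). Theorem~\ref{thm:ring} shows that (3) implies (2). If (2) holds, then $\co(\delta)$ is a finite dimensional subalgebra of a domain, so it equals $\IC$.

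Finally, $C^*(S)/\K$ is commutative, so conjugation by $g$ preserves each $\IC S_n+\K$. The norm of $\sum\phi_n$ in $C(\SU)$, for $\phi_n\in\Gamma(\cl_n)$, is $\sup_{|u|=1}\|\sum u^n\phi_n\|_\B$. Hence conjugation by $g$ extends to a bounded automorphism.
\end{proof}

\subsection{Examples}
Connectedness cannot be dropped from Theorem~\ref{thm:ring}, as the potentials $A\oplus Z_w$ show. The following examples test the other hypotheses and the form of the conclusions.

\begin{ex}[Ellipticity is needed]
Let $W=W_0-sW_0^*$ with $s\in\IC$. The lift is bounded, with symbol proportional to $\zeta-sq\zeta^{-1}$. For $|s|<q$ the derivation is elliptic of degree one. The left side of \eqref{jac} is $1-|s|^2$ times its value for $W_0$, so $W^*$ has no eigenvectors. By Theorems~\ref{thm:unif} and~\ref{thm:hopf}, the structure is conjugate to a multiple of $\db$.

For $q<|s|<q^{-1}$ the symbol has winding number $1$ on the outer circle and $-1$ on the inner one. So both $W$ and $W^\dagger$ have index $-1$ on $\D$. For every $z$ there are then non-zero $\xi,\eta\in H$ with $W\xi=z\xi$ and $W^\dagger\eta=\bar z\eta$. The elements $\xi\eta^*$ span an infinite dimensional space of continuous holomorphic functions.
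\end{ex}

\begin{ex}[The degree matters for unbounded lifts]
Choose a dense sequence $(V_k)$ in the connected group $\mathrm{GL}_2(\IC)$ with $V_k^{-1}V_{k+1}\to1$. Split $H$ into consecutive blocks $\IC^2$. Let $W$ annihilate block $0$ and map block $k+1$ to block $k$ by $q^{-2k}V_k^{-1}V_{k+1}$. Then $W$ is regular of index $2$ and satisfies \eqref{jac}.

The solutions of $W\phi=q^m\phi W$ are block upper triangular, with
\[
\phi_{i,i+p}=q^{(m-2p)i}\,V_i^{-1}F_pV_{i+p},\qquad F_p\in M_2(\IC).
\]
For $m=0$, boundedness and density force $F_0$ to be scalar and $F_p=0$ for $p>0$. So the structure is connected. For $m=1$ every $F_0$ is allowed, since $\|V_i^{\pm1}\|$ grows subexponentially. Thus $\dim H^0(\cl_{-1},X)\ge4$.
\end{ex}

\begin{ex}[The radial factor cannot always be removed]
Multiply the $k$-th weight of $W_0$ by $1-\epsilon/(k+1)$. This gives a structure $\db-\mu$ with $\|\mu\|=O(\epsilon)$. The product of the first $k$ factors is $\asymp k^{-\epsilon}$. By Theorem~\ref{thm:unif}(3), the structure is not conjugate to any constant multiple of $\db$.
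\end{ex}

\begin{ex}[$*$-automorphisms do not suffice]\label{ex:star}
Decrease the first weight of $W_0$ slightly. The resulting $W$ satisfies the conditions of Theorem~\ref{thm:hopf}. The eigenvalues of $[W_0,W_0^*]$ form a geometric progression, and in $[W,W^*]$ only the first two are changed. So $W$ is not unitarily equivalent to any $\lambda W_0+z$.
\end{ex}

\section{Final remarks}

The theorem of \cite{KLvS} does not depend on quantum group symmetry: the quantum plane is the coordinate ring of every connected measurable complex structure of degree one. The departure from the classical picture is recorded by the finite matrix in Theorem~\ref{thm:lines}. The dimensions found there are those of a sheaf on $\mathbb{C}\mathrm P^1$ which is the sum of $\co(m-d)$ and a torsion sheaf of length $d$.

No precise form of the measurable Riemann mapping theorem was proposed in \cite{KLvS}. Ours keeps the Leibniz rule, on which the ring of sections depends, and Example~\ref{ex:star} shows that it must allow automorphisms that do not preserve the involution. We do not address the formulation through perturbations of Fredholm modules in \cite{Co}. We also have no normal form for general structures of degree at least two. There the eigenvector bundle has higher rank, and the scalar Poisson equation in the proof of Proposition~\ref{prop:fock} is no longer available.

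\end{document}
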